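\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape\large}{\S\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalfont\scshape\normalsize}{\thesubsection.}{0.5em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\iffi}{\textit{iff} }
\newcommand{\axs}{\mathcal{A}}
\newcommand{\ikma}{\mathsf{IK_m}(\axs)}
\newcommand{\ikt}{\mathsf{IKt}}
\newcommand{\conv}[1]{\overline{#1}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\pto}{\longrightarrow}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dist}{\mathrm{dist}}
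\newcommand{\md}{\mathrm{md}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Prog}{\mathit{Prog}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\Copy}{\mathit{Copy}}
\newcommand{\Move}{\mathit{Move}}

\title{Regular Intuitionistic Grammar Logics:\\ A Decidability Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We determine which regular intuitionistic grammar logics (IGLs) are decidable, allowing converse modalities and seriality axioms. Lyon proved that validity in IGLs is undecidable when the logic is part of the input, by embedding classical grammar logics into IGLs. That method does not reach regular grammars, whose classical logics are decidable. We associate a finite graph with each regular IGL and show that the logic is $\Sigma^0_1$-complete if the graph contains a certain kind of cycle, and is decidable otherwise. Which case holds can be computed from automata for the grammar. Undecidability is proved by storing counters in the Rieger--Nishimura ladder, and decidability by applying Friedman's gap theorem to nested sequents. As an application, we classify the extensions of the intuitionistic tense logic $\ikt$ by the axioms T, B, 4, 5, and D: the logics $\ikt+5$ and $\ikt+5+\mathrm{D}$ are undecidable, and all the others are decidable.

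\section{Introduction}

\subsection{Intuitionistic Modal Logics.}
The logic $\mathsf{IK}$ of Fischer Servi~\cite{Fis84} and Simpson~\cite{Sim94} arises by reading the relational semantics of modal logic intuitionistically. Ewald's $\ikt$~\cite{Ewa86} adds modalities for the past. \emph{Intuitionistic grammar logics (IGLs)}, introduced by Lyon~\cite{Lyo21}, extend both. An IGL has finitely many modalities with converses, and its axioms say either that a relation is serial or that a composite of relations is contained in another relation. Axioms of the second kind form a context-free grammar. The logic is \emph{regular} if each character generates a regular language. All combinations of reflexivity, symmetry, transitivity, Euclideanity, and seriality give regular IGLs.

\subsection{Decidability and Sequents.}
Lyon~\cite{Lyo25} gave cut-free nested sequent calculi for all IGLs and used them to embed each classical grammar logic into its intuitionistic counterpart. With a theorem of Baldoni et al.~\cite{BGM98}, this shows that no algorithm decides, given an IGL and a formula, whether the formula is valid in that IGL.

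This leaves open which IGLs are decidable. An embedding only transfers undecidability that is already present classically, and classical regular grammar logics with converse are decidable in exponential time, by Demri and de Nivelle~\cite{DN05}. We show that the intuitionistic boundary lies elsewhere, and we locate it exactly among the regular logics.

\subsection{Related Work and Contributions.}
Simpson~\cite{Sim94} proved several extensions of $\mathsf{IK}$ decidable and left $\mathsf{IK4}$ and $\mathsf{IS4}$ open. Girlando et al.~\cite{GKMS26} give a decision procedure for these two logics, Piazza~\cite{Pia26} decides $\mathsf{IK4}$ by applying Kruskal's theorem to nested sequents, and Fern\'andez-Duque~\cite{Fer26} proves its finite model property. These results concern the language without converse. With converse, Lyon~\cite{Lyo26} proves decidability and the finite model property for extensions of $\ikt$ by T, B, and D, and proposes further IGLs as future work.

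Our contributions are the following.

(1) We give an effective criterion that is necessary and sufficient for a regular IGL to be decidable (Theorem~\ref{thm:main}). It covers the decidability results just listed, though not the finite model properties.

(2) We prove that every IGL with a \emph{track}, regular or not, is undecidable (Theorem~\ref{thm:track}). This strengthens the undecidability theorem of~\cite{Lyo25}: the logic can be fixed, it can have one pair of converse relations and one additional axiom, and its classical counterpart can be decidable. The logic $\ikt+5$ has all three properties.

(3) We settle decidability for every extension of $\ikt$ by T, B, 4, 5, and D, including the transitive ones (Corollary~\ref{cor:cube}). For grammars that do not mix forward and backward characters, we reduce the criterion to a condition on strings (Corollary~\ref{cor:oneway}).

Several ideas in the proofs come from earlier work. Coding counters by ladder formulae is familiar from undecidable superintuitionistic calculi (see~\cite[Ch.~16]{CZ97}). Well-quasi-orders on trees were used for expanding products by Gabelaia et al.~\cite{GKWZ06}, and finite bases of provable nested sequents by Piazza~\cite{Pia26}. Bucher, Ehrenfeucht, and Haussler~\cite{BEH85} connected well-quasi-ordered derivation relations on strings with derivations of $xsx$ from $x$, which suggested our notion of contractibility. Dumas and Lopez~\cite{DL26} combine finite monoids with gap embeddings to study well-quasi-ordered graph classes. Summarizing closed walks in a finite monoid is a standard device for two-way automata, as is the search for regular invariants in verification.

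\subsection{Paper Organization.}
Section~\ref{sec:prelim} recalls IGLs, and Section~\ref{sec:routes} states the dichotomy. Sections~\ref{sec:undec} and~\ref{sec:dec} prove its two halves. Section~\ref{sec:apps} applies it, and Section~\ref{sec:end} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Syntax and Semantics.}
We follow the notation of~\cite{Lyo25}. The finite alphabet $\Sigma$ consists of \emph{forward characters} $a,b,\ldots$ and their \emph{converses} $\conv a,\conv b,\ldots$, with $\conv{\conv x}=x$. Formulae are given by
\[
A::=p\mid\bot\mid A\lor A\mid A\land A\mid A\to A\mid\dia{x}A\mid[x]A\qquad(x\in\Sigma).
\]
We write $\md(A)$ for the modal depth of $A$. Empty conjunctions are $\top:=\bot\to\bot$ and empty disjunctions are $\bot$.

\begin{definition}[Frame, Model]
A \emph{frame} is a non-empty preordered set $(W,\leq)$ with binary relations $R_x$, for $x\in\Sigma$, such that:
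\begin{itemize}
\item[(F1)] if $w\leq w'$ and $wR_xv$, then $w'R_xv'$ for some $v'\geq v$;
\item[(F2)] if $wR_xv$ and $v\leq v'$, then $w'R_xv'$ for some $w'\geq w$;
\item[(F3)] $R_{\conv x}$ is the converse of $R_x$.
\end{itemize}
A \emph{model} assigns to each atom an upward closed set of worlds at which it is true. The connectives $\bot,\land,\lor$ are evaluated locally, and
\begin{itemize}
\item $w\vDash A\to B$ \iffi every $u\geq w$ that satisfies $A$ satisfies $B$;
\item $w\vDash\dia xA$ \iffi $v\vDash A$ for some $v$ with $wR_xv$;
\item $w\vDash[x]A$ \iffi $v\vDash A$ whenever $w\leq u$ and $uR_xv$.
\end{itemize}
\end{definition}

Truth of every formula persists along $\leq$. For a string $s=x_1\cdots x_n$, put $\conv s:=\conv x_n\cdots\conv x_1$ and $[s]A:=[x_1]\cdots[x_n]A$. Let $R_s$ be the composite of $R_{x_1},\ldots,R_{x_n}$ in this order, so that $R_\varepsilon$ is the identity.

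\subsection{Intuitionistic Grammar Logics.}
Throughout, $\axs$ is a finite set of axiom schemes of two kinds.
\begin{itemize}
\item The \emph{seriality axiom} $[x]A\to\dia xA$ has the condition that every world has an $R_x$-successor. If it belongs to $\axs$, we call $x$ \emph{serial}.
\item The \emph{path axiom} $(\dia{x_1}\cdots\dia{x_n}A\to\dia xA)\land([x]A\to[s]A)$, where $s=x_1\cdots x_n$ and $n\geq0$, has the condition $R_s\subseteq R_x$. We denote it by $x\pto s$.
\end{itemize}
An \emph{$\axs$-structure} is a set with relations $R_x$ that satisfy (F3) and the conditions of $\axs$. An \emph{$\axs$-model} is a model whose relations $R_x$ form an $\axs$-structure. The IGL $\ikma$ consists of the \emph{valid} formulae, those true at all worlds of all $\axs$-models. It has a sound and complete Hilbert calculus with finitely many schemes~\cite{Lyo21}, and so is recursively enumerable.

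When $\Sigma=\{a,\conv a\}$, the logic $\mathsf{IK_m}(\emptyset)$ is $\ikt$. In this case D denotes seriality of $a$, and
\[
\mathrm T:\ a\pto\varepsilon,\qquad \mathrm B:\ a\pto\conv a,\qquad 4:\ a\pto aa,\qquad 5:\ a\pto\conv aa.
\]

\subsection{Grammar-Theoretic Preliminaries.}
Each path axiom $x\pto s$ in $\axs$ contributes the productions $x\pto s$ and $\conv x\pto\conv s$. Let $L_x\subseteq\Sigma^*$ consist of all strings derivable from $x$ in zero or more steps. We call $\axs$ \emph{regular} if every $L_x$ is regular. Induction on derivations gives:
\begin{itemize}
\item[(G1)] $x\in L_x$, and $s\in L_x$ \iffi $\conv s\in L_{\conv x}$;
\item[(G2)] if $sys'\in L_x$ and $r\in L_y$, then $srs'\in L_x$;
\item[(G3)] if $s\in L_x$, then $R_s\subseteq R_x$ in every $\axs$-structure.
\end{itemize}

\section{Routes and the Dichotomy}\label{sec:routes}

\subsection{Trees and Walks.}
A \emph{tree} is an undirected tree in which each ordered pair $(u,v)$ of adjacent nodes carries a character $x$, and $(v,u)$ carries $\conv x$. We call $(u,x,v)$ an \emph{edge}. If the tree is rooted and $u$ is the parent of $v$, then $v$ is an \emph{$x$-child} of $u$. A \emph{walk} may repeat edges, and its \emph{label} is the string read along it. A \emph{geodesic} is a walk without repeated nodes. To \emph{attach} a rooted tree at $u$ is to identify the root of a fresh copy of it with $u$.

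A \emph{homomorphism} from a tree to an $\axs$-structure is a map $\iota$ with $\iota(u)R_x\iota(v)$ for all edges $(u,x,v)$. A finite rooted tree $Q$ \emph{occurs at} $w$ if some homomorphism sends its root to $w$. Define $Q^\Diamond$ recursively as the conjunction of the formulae $\dia xQ_v^\Diamond$, where $v$ is an $x$-child of the root and $Q_v$ is the subtree at $v$. In an $\axs$-model, $w\vDash Q^\Diamond$ \iffi $Q$ occurs at $w$.

Let $Z$ be the rooted tree in which every node has one $x$-child for each serial $x$, and no other children. Let $T^\infty$ result from a tree $T$ by attaching $Z$ at every node. Write $u\leadsto_xv$ if some walk from $u$ to $v$ in $T^\infty$ has its label in $L_x$.

\begin{lemma}\label{lem:free}
$(T^\infty,\leadsto)$ is an $\axs$-structure. If $\iota$ is a homomorphism from $T$ to an $\axs$-structure, $u,v\in T$, and $u\leadsto_xv$, then $\iota(u)R_x\iota(v)$.
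\end{lemma}

\begin{proof}
The first claim follows from (G1), (G2), and the choice of $Z$. For the second, extend $\iota$ to $T^\infty$ by seriality and apply (G3).
\end{proof}

\subsection{Types and Routes.}
For the rest of this section, $\axs$ is regular. Fix a morphism $h$ from $\Sigma^*$ onto a finite monoid $H$ such that $L_x=h^{-1}(h(L_x))$ for all $x$. For a node $u$ of a tree $T$, put
\[
\lambda_T(u):=\{h(s)\mid s\text{ labels a walk from $u$ to $u$ in }T^\infty\}.
\]
This is a submonoid of $H$.

\begin{definition}[Type, Link, Route]
A \emph{type} is a set $\lambda_Q(u)$ with $Q$ finite. The \emph{type of} a finite rooted tree is that of its root. A \emph{link} is a triple $\alpha=(\lambda,x,\mu)$, where $\lambda,\mu$ are types and
\[
h(x)\,\mu\,h(\conv x)\subseteq\lambda,\qquad h(\conv x)\,\lambda\,h(x)\subseteq\mu.
\]
We put $\ch(\alpha):=x$ and $\val\alpha:=\lambda\,h(x)\,\mu$. A \emph{route} is a word $\pi=\alpha_1\cdots\alpha_n$ of links in which each link ends with the type that begins the next. Its \emph{string} is $\ch(\alpha_1)\cdots\ch(\alpha_n)$, and its \emph{value} is $\val\pi:=\val{\alpha_1}\cdots\val{\alpha_n}$, with $\val\varepsilon:=\{1\}$. The route \emph{yields} $x$ if $\val\pi\cap h(L_x)\neq\emptyset$.
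\end{definition}

Types and links form a finite graph, which can be computed from $h$ and the serial characters. Indeed, the type $\lambda_*$ of a single node is the least submonoid that includes $h(x)\lambda_*h(\conv x)$ for all serial $x$. Joining the root of a tree of type $\lambda$ by an $x$-edge to the root of a tree of type $\mu$ gives the first root the type generated by $\lambda\cup h(x)\mu h(\conv x)$. Every type arises from $\lambda_*$ by repeating this operation.

\begin{lemma}\label{lem:geodesic}
Let $v_0,\ldots,v_n$ be a geodesic in $T$ with label $x_0\cdots x_{n-1}$, where $n\geq1$, and suppose each $\lambda_i:=\lambda_T(v_i)$ is a type. Then the triples $(\lambda_i,x_i,\lambda_{i+1})$ form a route $\pi$, and $\val\pi$ is the set of $h$-images of labels of walks from $v_0$ to $v_n$ in $T^\infty$. In particular, $v_0\leadsto_xv_n$ \iffi $\pi$ yields $x$.
\end{lemma}

\begin{proof}
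Crossing an edge, following a closed walk, and crossing back gives a closed walk. Hence the triples are links. A walk from $v_0$ to $v_n$ crosses each edge of the geodesic. Cutting it at the first crossing of each leaves closed walks at $v_0,\ldots,v_n$. Conversely, any such closed walks can be joined by these edges. The set of images is therefore $\lambda_0h(x_0)\lambda_1\cdots h(x_{n-1})\lambda_n$, which equals $\val\pi$ because $\lambda_i\lambda_i=\lambda_i$.
\end{proof}

We call $\pi$ the \emph{route from $v_0$ to $v_n$}. The next lemma shows that every route arises in this way.

\begin{lemma}[Realization]\label{lem:realize}
Let $(\lambda_i,x_i,\lambda_{i+1})$ be links, with $i$ ranging over an interval of $\mathbb Z$. Form $T$ from a path with edges $(v_i,x_i,v_{i+1})$ by attaching a finite rooted tree $Q_i$ of type $\lambda_i$ at each $v_i$. Then $\lambda_T(v_i)=\lambda_i$ for all $i$.
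\end{lemma}

\begin{proof}
Clearly $\lambda_i\subseteq\lambda_T(v_i)$. For the converse, use induction on the length of a closed walk at $v_i$, for all $i$ at once. If the walk stays in $Q_i^\infty$, its image is in $\lambda_i$. If it visits $v_i$ at an intermediate step, split it there and use that $\lambda_i$ is a monoid. Otherwise it moves to $v_{i-1}$ or $v_{i+1}$, follows a shorter closed walk there, and returns. Then the induction hypothesis and the definition of a link apply.
\end{proof}

An \emph{expansion} of a route replaces one occurrence of a link $\alpha$ by a route $\alpha\delta\alpha$ that yields $\ch(\alpha)$.

\begin{lemma}\label{lem:expand}
If a route yields $x$, then so does each of its expansions.
\end{lemma}

\begin{proof}
Let $\pi\alpha\pi'$ yield $x$, where $\alpha=(\lambda,y,\mu)$. Since $h$ is onto, there is a string $sys'\in L_x$ with $h(s)\in\val\pi\lambda$ and $h(s')\in\mu\val{\pi'}$. Choose $r\in L_y$ with $h(r)\in\val{\alpha\delta\alpha}$. Then $srs'\in L_x$ by (G2), and $h(srs')\in\val{\pi\alpha\delta\alpha\pi'}$.
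\end{proof}

\begin{definition}[Visible and Rigid Cycles]
A route is \emph{spanned} if it is a factor (a contiguous subword) of a route that yields some character. A \emph{cycle} is a non-empty route that begins and ends with the same type. A cycle $\gamma$ is
\begin{itemize}
\item \emph{visible} if $\gamma^k$ is spanned for all $k\geq1$;
\item \emph{contractible} if some $\gamma^k$, $k\geq1$, has a rotation $\alpha\delta$, with $\alpha$ a link, such that $\alpha\delta\alpha$ yields $\ch(\alpha)$;
\item \emph{rigid} if it is not contractible.
\end{itemize}
\end{definition}

Informally, a cycle is visible when one modality can see across any number of copies of it. It is rigid when none of its edges can be stretched forward to a later copy.

\begin{theorem}[Dichotomy]\label{thm:main}
Let $\axs$ be regular.
\begin{enumerate}
\item If some visible cycle is rigid, then $\ikma$ is $\Sigma^0_1$-complete.
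\item If every visible cycle is contractible, then $\ikma$ is decidable.
\item Given $\axs$ and finite automata for the languages $L_x$, one can decide which case holds.
\end{enumerate}
\end{theorem}

\section{Undecidability via Counter Machines}\label{sec:undec}

\subsection{Tracks.}
The following definition does not require $\axs$ to be regular.

\begin{definition}[Track]
A \emph{track} for $\axs$ consists of a period $m\geq1$, characters $x_i$ and finite rooted trees $Q_i$ ($i\in\N$) that depend only on $i$ modulo $m$, and a string $t$, such that:
\begin{itemize}
\item[(T1)] In every $\axs$-structure and for every $k\geq1$, if $u_iR_{x_i}u_{i+1}$ for all $i<km$ and $Q_i$ occurs at $u_i$ for all $i\leq km$, then $u_0R_tu_{km}$.
\item[(T2)] Some $\axs$-structure has distinct elements $v_0,v_1,\ldots$ such that $Q_i$ occurs at $v_i$ and, whenever $j\equiv i+1\pmod m$, we have $v_iR_{x_i}v_j$ \iffi $j=i+1$.
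\end{itemize}
\end{definition}

\begin{example}\label{ex:five}
Let $\axs$ be $\{5\}$ or $\{5,\mathrm D\}$. The productions are $a\pto\conv aa$ and $\conv a\pto\conv aa$, and $L_a=\{a\}\cup\conv a\Sigma^*a$. To see this, note that the productions preserve $\conv a\Sigma^*a$. Conversely, a string in $\conv a\Sigma^*a$ of length at least three has a factor $\conv aa$. Replacing that factor by $\conv a$ if it is initial, and by $a$ otherwise, gives a shorter string of the same form.

Take $m=4$ and $t=a$, let $x_i=\conv a$ for even $i$ and $x_i=a$ for odd $i$, and let each $Q_i$ be a single node. Then (T1) follows from (G3). For (T2), take $v_i=i$ in $\N$, with
\[
iR_aj\quad\text{\iffi}\quad j\text{ is even, and either $i$ is even or }|i-j|=1.
\]
This relation is serial. It is Euclidean because all successors are even and all even numbers are related. If $j\equiv i+1\pmod4$, then $iR_{x_i}j$ holds \iffi $|i-j|=1$, that is, \iffi $j=i+1$.
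\end{example}

\begin{lemma}\label{lem:cycle-track}
If $\axs$ is regular and has a visible rigid cycle, then $\axs$ has a track.
\end{lemma}

\begin{proof}
Powers of a visible rigid cycle are visible and rigid, and the subsets of $H$ form a finite monoid. So we may choose such a cycle $\gamma$ with $\val\gamma$ idempotent. Some route $\pi\gamma\pi'$ yields a character $y$, and hence so does $\pi\gamma^k\pi'$ for every $k\geq1$. Write $\gamma=\alpha_0\cdots\alpha_{\ell-1}$ with $\alpha_i=(\lambda_i,x_i,\lambda_{i+1})$, and read these indices modulo $\ell$.

For $0<i<\ell$, let $Q_i$ be any finite rooted tree of type $\lambda_i$. Let $Q_0$ realize the route $\pi\pi'$ as in Lemma~\ref{lem:realize}, with its root at the node between $\pi$ and $\pi'$. Then $Q_0$ has type $\lambda_0$, and it has nodes $z,z'$ such that $\pi$ leads from $z$ to the root and $\pi'$ leads from the root to $z'$. (If $\pi\pi'$ is empty, take any tree of type $\lambda_0$, with $z=z'$ its root.) Put $m:=3\ell$ and $t:=\conv s\,y\,\conv{s'}$, where $s,s'$ are the strings of $\pi,\pi'$. Let $T$ be the path with edges $(v_i,x_i,v_{i+1})$, $i\in\mathbb Z$, with $Q_i$ attached at $v_i$.

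(T1). Let $T'$ be the part of $T$ consisting of $v_0,\ldots,v_{km}$ and their attached trees. The hypothesis of (T1) gives a homomorphism $\iota$ on $T'$ with $\iota(v_i)=u_i$. Take $z$ in the copy of $Q_0$ at $v_0$, and $z'$ in the copy at $v_{km}$. By Lemmas~\ref{lem:geodesic} and~\ref{lem:realize}, every element of $\val\pi\val{\gamma^{3k}}\val{\pi'}$ is the image of the label of a walk from $z$ to $z'$ in $(T')^\infty$. Thus $z\leadsto_yz'$, and Lemma~\ref{lem:free} gives
\[
u_0\;R_{\conv s}\;\iota(z)\;R_y\;\iota(z')\;R_{\conv{s'}}\;u_{km}.
\]

(T2). We use $(T^\infty,\leadsto)$. Clearly $Q_i$ occurs at $v_i$ and $v_i\leadsto_{x_i}v_{i+1}$. For $k\geq1$, the route from $v_i$ to $v_{i+1+k\ell}$ is $\alpha_i\delta\alpha_i$, where $\alpha_i\delta$ is a rotation of $\gamma^k$. Rigidity therefore gives
\begin{equation}\label{eq:forward}
v_i\not\leadsto_{x_i}v_{i+1+k\ell}\qquad(k\geq1).
\end{equation}
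It remains to exclude $v_i\leadsto_{x_i}v_{i+1-K}$, where $K=n\ell$ and $n\geq3$. Suppose this holds. By periodicity, $v_j\leadsto_{x_j}v_{j+1-K}$ for all $j\equiv i\pmod\ell$. Define $f:\mathbb Z\to\mathbb Z$ by $f(i)=i$ and
\[
f(j+1)-f(j)=\begin{cases}1-K&\text{if }j\equiv i\pmod\ell,\\1&\text{otherwise.}\end{cases}
\]
Then $f(j)\equiv j\pmod\ell$ and $f(j+\ell)=f(j)+\ell-K$. Send $v_j$ to $v_{f(j)}$, and the tree attached at $v_j$ to its copy at $v_{f(j)}$. This is a homomorphism from $T$ to $(T^\infty,\leadsto)$, so Lemma~\ref{lem:free} gives $v_i\leadsto_{x_i}v_{f(i+1-K)}$. But
\[
f(i+1-K)=f(i+1)-n(\ell-K)=i+1+(n-2)K,
\]
which contradicts~\eqref{eq:forward}.
\end{proof}

\subsection{The Reduction.}
A \emph{machine} has finitely many states, an initial state $q_0$, and finitely many transitions $(q,o,q')$. The operation $o$ is $\mathsf{inc}_j$, $\mathsf{dec}_j$, or $\mathsf{zero}_j$, for $j\in\{1,2\}$. The first increments counter $j$. The second is enabled only when counter $j$ is positive, and decrements it. The third is enabled only when counter $j$ is zero, and leaves it unchanged. Runs start in $q_0$ with both counters zero. By Minsky's theorem~\cite{Min67}, the set of machines without an infinite run is $\Sigma^0_1$-complete.

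We store counters in triples of formulae. For $\bA=(A_0,A_1,A_2)$, put
\[
\bA^+:=\bigl(A_1,\;A_2,\;A_2\to(A_0\lor A_1)\bigr),\qquad|\bA|:=A_0\lor A_1\lor A_2.
\]
Write $\bA^{+n}$ for the $n$-th iterate, and $\bA\leftrightarrow\mathbf B$ for the conjunction of the three componentwise equivalences. Since $A_0$ implies the last component of $\bA^+$,
\begin{equation}\label{eq:mono}
|\bA|\to|\bA^+|\quad\text{is intuitionistically valid.}
\end{equation}

Fix a track and a machine. The \emph{data atoms} are an atom $g$ and twelve further atoms, arranged in triples $\bX_1,\bY_1,\bX_2,\bY_2$. The formula $\bX_j\leftrightarrow\bY_j^{+n}$ will express that counter $j$ has value $n$. To each operation $o$ we assign a substitution $\theta_o$, which fixes all atoms not displayed, and a formula $\Bad_o$:
\[
\begin{array}{l|l|l}
o&\theta_o&\Bad_o\\\hline
\mathsf{inc}_j&\bX_j\mapsto\bX_j^+&\bot\\
\mathsf{dec}_j&\bY_j\mapsto\bY_j^+&|\bX_j|\to|\bY_j|\\
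\mathsf{zero}_j&\text{identity}&|\bY_j^+|\to|\bX_j|
\end{array}
\]
We also use the states as atoms, together with atoms $c_i$ indexed modulo $m$. With $p$ ranging over the data atoms, put
\[
\Copy_i(\theta):=\bigwedge_p\Bigl(\bigl(\theta p\to[x_i](c_{i+1}\to p)\bigr)\land\bigl(\dia{x_i}(c_{i+1}\land p)\to\theta p\bigr)\Bigr).
\]

\begin{lemma}\label{lem:copy}
Suppose $u\vDash\Copy_i(\theta)$, $uR_{x_i}u'$, and $u'\vDash c_{i+1}$. For every modality-free formula $C$ in the data atoms, $u\vDash\theta C$ \iffi $u'\vDash C$.
\end{lemma}

\begin{proof}
Call $(w,w')$ a \emph{pair} if $u\leq w$, $wR_{x_i}w'$, and $w'\vDash c_{i+1}$. We show by induction on $C$ that $w\vDash\theta C$ \iffi $w'\vDash C$ for all pairs. For atoms this is what $\Copy_i(\theta)$ says at $w$. The cases $\bot,\land,\lor$ are immediate. By (F1) and persistence of $c_{i+1}$, every $w_1\geq w$ belongs to a pair $(w_1,w_1')$ with $w_1'\geq w'$. By (F2), every $w_1'\geq w'$ belongs to a pair $(w_1,w_1')$ with $w_1\geq w$. Hence a counterexample to an implication transfers in both directions.
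\end{proof}

For a transition $e=(q,o,q')$, let $\theta^e_0:=\theta_o$, and let $\theta^e_i$ be the identity for $0<i<m$. Define
\begin{align*}
\Move^e_m&:=q',\\
\Move^e_i&:=\Copy_i(\theta^e_i)\land\dia{x_i}\bigl(c_{i+1}\land Q_{i+1}^\Diamond\land\Move^e_{i+1}\bigr)\qquad(0\leq i<m),\\
\Prog&:=\bigwedge_q\Bigl(q\to\bigvee_{e=(q,o,q')}\bigl((\Bad_o\to g)\land\Move^e_0\bigr)\Bigr),\\
\Init&:=q_0\land Q_0^\Diamond\land(\bX_1\leftrightarrow\bY_1)\land(\bX_2\leftrightarrow\bY_2),\\
\Phi&:=(\Init\land\Prog\land[t]\Prog)\to g.
\end{align*}

\begin{lemma}\label{lem:model-run}
If $\Phi$ is not valid, then the machine has an infinite run.
\end{lemma}

\begin{proof}
Take a world $u_0$ of an $\axs$-model that satisfies the antecedent of $\Phi$ but not $g$. We construct a run together with worlds $u_i$ such that $u_iR_{x_i}u_{i+1}$ and $Q_i$ occurs at $u_i$. We maintain that, if the run is in state $q$ with counter values $n_1,n_2$ after $k$ steps, then
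\[
u_{km}\vDash q\land(\bX_1\leftrightarrow\bY_1^{+n_1})\land(\bX_2\leftrightarrow\bY_2^{+n_2})\quad\text{and}\quad u_{km}\nvDash g.
\]
This holds for $k=0$. Suppose it holds for $k$. We have $u_{km}\vDash\Prog$, by assumption if $k=0$, and by (T1) and $u_0\vDash[t]\Prog$ otherwise. So there is a transition $e=(q,o,q')$ with $u_{km}\vDash\Move^e_0$ and $u_{km}\nvDash\Bad_o$.

This transition is enabled. If $o=\mathsf{dec}_j$ and $n_j=0$, then $u_{km}\vDash|\bX_j|\to|\bY_j|$. If $o=\mathsf{zero}_j$ and $n_j>0$, then $u_{km}\vDash|\bY_j^+|\to|\bX_j|$ by~\eqref{eq:mono}. Both contradict $u_{km}\nvDash\Bad_o$.

Let $n_1',n_2'$ be the counter values after $e$. Then $u_{km}\vDash\theta_o(\bX_j\leftrightarrow\bY_j^{+n_j'})$ for both $j$. Indeed, if $o=\mathsf{inc}_j$, this formula is $\bX_j^+\leftrightarrow(\bY_j^{+n_j})^+$, which follows by replacement of equivalents. In all other cases it is $\bX_j\leftrightarrow\bY_j^{+n_j}$ itself. The diamonds in $\Move^e_0$ supply $u_{km+1},\ldots,u_{(k+1)m}$, the last of which satisfies $q'$. Applying Lemma~\ref{lem:copy} to each of these $m$ steps, and noting that $\theta_og=g$, we obtain the claim for $k+1$.
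\end{proof}

\begin{lemma}\label{lem:run-model}
If the machine has an infinite run, then $\Phi$ is not valid.
\end{lemma}

\begin{proof}
Let $P:=\N\cup\{\infty\}$ be the Rieger--Nishimura ladder with a least element $\infty$. That is, for $n,n'\in\N$, we put $n\preceq n'$ \iffi $n'=n$ or $n'\leq n-2$. Consider the upward closed sets
\[
U_n:=\{z\in P\mid z\not\preceq n\}=\{0,\ldots,n-1\}\cup\{n+1\}.
\]
We have $U_{n+2}\setminus(U_n\cup U_{n+1})=\{n+3\}$, so the Heyting implication $U_{n+2}\to(U_n\cup U_{n+1})$ equals $U_{n+3}$. Thus the triples $\bU_n:=(U_n,U_{n+1},U_{n+2})$ satisfy $\bU_n^+=\bU_{n+1}$. Moreover $|\bU_n|=\{0,\ldots,n+3\}$, so
\begin{equation}\label{eq:test}
|\bU_n|\to|\bU_{n'}|\text{ holds at }\infty\quad\text{\iffi}\quad n\leq n'.
\end{equation}

Let $W$ be the structure in (T2). On $P\times W$, put $(z,v)\leq(z',v')$ \iffi $z\preceq z'$ and $v=v'$, and put $(z,v)R_x(z',v')$ \iffi $z=z'$ and $vR_xv'$. This frame satisfies (F1)--(F3) and the conditions of $\axs$.

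Let $e_0,e_1,\ldots$ be the transitions of an infinite run. We define the valuation on each fibre $P\times\{v_n\}$, which we identify with $P$. Put $k:=\lceil n/m\rceil$.
\begin{itemize}
\item The atom $c_n$ is true throughout the fibre. If $n=km$, so is the state reached after $k$ steps.
\item The atom $g$ is true everywhere except at $\infty$.
\item $\bX_j$ denotes $\bU_r$ and $\bY_j$ denotes $\bU_{r'}$, where $r$ and $r'$ count the operations $\mathsf{inc}_j$ and $\mathsf{dec}_j$, respectively, among $e_0,\ldots,e_{k-1}$.
\end{itemize}
Atoms are false in all other cases.

Let $n=km+i$ with $0\leq i<m$. By (T2), the only $R_{x_i}$-successor of $(z,v_n)$ in a fibre where $c_{i+1}$ holds is $(z,v_{n+1})$. For each data atom $p$, the truth set of $\theta^{e_k}_ip$ over $v_n$ equals that of $p$ over $v_{n+1}$. Hence $\Copy_i(\theta^{e_k}_i)$ holds throughout the fibre over $v_n$. By downward induction on $i$, so does $\Move^{e_k}_i$.

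After $k$ steps, counter $j$ has value $r-r'$. The operation $o$ of $e_k$ is enabled, so $\Bad_o$ fails at $(\infty,v_{km})$ by~\eqref{eq:test}. Since $g$ holds at all other points of that fibre, $\Bad_o\to g$ holds throughout it. It follows that $\Prog$ holds at every world. Finally, $(\infty,v_0)$ satisfies $\Init$ but not $g$.
\end{proof}

The formula $\Phi$ is computable from the machine, and $\ikma$ is recursively enumerable. We have therefore proved the following.

\begin{theorem}[Undecidability]\label{thm:track}
If $\axs$ has a track, then $\ikma$ is $\Sigma^0_1$-complete.
\end{theorem}

With Lemma~\ref{lem:cycle-track}, this gives Theorem~\ref{thm:main}(1).

\begin{remark}
Condition (T1) served only to make $\Prog$ true at $u_{km}$. Take $\axs=\emptyset$, $m=1$, $x_0=a$, and $Q_0$ a single node, and let $W$ be $\N$ with the successor relation. The same proofs show that $\Init\to g$ holds throughout every model in which $\Prog$ holds everywhere \iffi the machine has no infinite run. Thus global consequence in the mono-modal logic $\mathsf{IK}$ is undecidable too.
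\end{remark}

\section{Decidability via Gap Embeddings}\label{sec:dec}

In this section $\axs$ is regular. We use the following theorem on finite rooted trees with labeled nodes and unlabeled edges.

\begin{theorem}[Friedman; see~\cite{Sim85}]\label{thm:gap}
Let $T_1,T_2,\ldots$ be finite rooted trees whose nodes are labeled in a fixed finite linear order. There are $i<j$ and an injection $f:T_i\to T_j$ that preserves labels and nearest common ancestors and satisfies the \emph{gap condition}: if $v$ is a child of $u$, then every node strictly between $f(u)$ and $f(v)$ has a label at least that of $v$.
\end{theorem}

\subsection{Reducing Routes.}
Fix $d\geq1$. Let $E_d$ be the set of routes that are concatenations of at most $d$ spanned routes. Values of routes lie in a finite monoid, so $E_d$ is an effectively regular language over the alphabet of links. It is closed under factors. Let $\approx$ be its Myhill--Nerode right congruence.

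A \emph{redex} is a route $\tau\alpha\delta\alpha$ such that $\alpha\delta\alpha$ yields $\ch(\alpha)$ and $\tau\alpha\delta\alpha\approx\tau\alpha$. A route is \emph{reduced} if none of its prefixes, itself included, is a redex. Let $N_d$ be the set of reduced routes in $E_d$. A finite automaton can recognize redexes by guessing the first displayed $\alpha$. Hence $N_d$ is effectively regular, and it is closed under prefixes.

We assign to each route $\pi$ a \emph{stack} $\sigma(\pi)$. Put $\sigma(\varepsilon):=\varepsilon$ and
\[
\sigma(\pi\alpha):=\begin{cases}
\tau\alpha&\text{if $\sigma(\pi)\alpha$ is a redex $\tau\alpha\delta\alpha$, with $\tau$ chosen shortest},\\
\sigma(\pi)\alpha&\text{if $\sigma(\pi)\alpha$ is not a redex}.
\end{cases}
\]
By induction, $\sigma(\pi)$ is a reduced route, it has the same last link as $\pi$ if $\pi\neq\varepsilon$, and $\sigma(\pi)\approx\pi$. In particular, $\sigma$ maps $E_d$ into $N_d$.

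\begin{lemma}\label{lem:stack}
Let $\pi\alpha\rho$ be a route and let $k:=|\sigma(\pi\alpha)|$. Suppose that $|\sigma(\pi\alpha\rho')|\geq k$ for every prefix $\rho'$ of $\rho$, and that $|\sigma(\pi\alpha\rho)|=k$. Then $\alpha\rho$ yields $\ch(\alpha)$.
\end{lemma}

\begin{proof}
Write $\sigma(\pi\alpha)=\kappa\alpha$. We show by induction on the prefix $\rho'$ that $\sigma(\pi\alpha\rho')=\kappa\alpha\eta$ for some $\eta$ such that $\alpha\rho'$ arises from $\alpha\eta$ by finitely many expansions. This is clear for $\rho'=\varepsilon$.

Let $\beta$ be the next link. Then $\alpha\rho'\beta$ arises from $\alpha\eta\beta$ by expansions. If $\kappa\alpha\eta\beta$ is not a redex, we are done. Otherwise $\kappa\alpha\eta\beta=\tau\beta\delta\beta$, and the new stack is $\tau\beta$. Since $|\tau\beta|\geq k$, this stack has the form $\kappa\alpha\eta'$, and the factor $\beta\delta\beta$ lies within $\alpha\eta\beta$. So $\alpha\eta\beta$ is an expansion of $\alpha\eta'$, which completes the induction.

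For $\rho'=\rho$ we have $\eta=\varepsilon$. As $\alpha$ yields $\ch(\alpha)$, Lemma~\ref{lem:expand} gives the result.
\end{proof}

\begin{lemma}\label{lem:finite}
If every visible cycle is contractible, then $N_d$ is finite for every $d\geq1$. Conversely, if $N_1$ is finite, then every visible cycle is contractible.
\end{lemma}

\begin{proof}
Assume that every visible cycle is contractible and that $N_d$ is infinite. By pumping and prefix closure, there are $\tau$ and a cycle $\gamma$ such that all finite prefixes of $\tau\gamma^\omega$ lie in $N_d$. Each $\gamma^{d(n+1)}$ is then a concatenation of at most $d$ spanned routes, the longest of which has $\gamma^n$ as a factor. So $\gamma$ is visible, hence contractible. Take a rotation $\alpha\delta$ of a power of $\gamma$ such that $\alpha\delta\alpha$ yields $\ch(\alpha)$. By Lemma~\ref{lem:expand}, so does every $(\alpha\delta)^k\alpha$. Write $\tau\gamma^\omega=\tau'(\alpha\delta)^\omega$. Since $\approx$ has finite index, $\tau'(\alpha\delta)^i\alpha\approx\tau'(\alpha\delta)^j\alpha$ for some $i<j$. The longer of these routes is a redex, a contradiction.

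Now let $d=1$, let $N_1$ be finite, and let $\gamma$ be visible. All finite prefixes of $\gamma^\omega$ lie in $E_1$, so their stacks have bounded length. Let $k$ be the least stack length that occurs infinitely often. From some position on, all stacks have length at least $k$. Beyond that position, choose prefixes $\pi\alpha$ and $\pi\alpha\rho$ with stacks of length $k$, such that $|\rho|$ is a positive multiple of $|\gamma|$. Then $\rho=\delta\alpha$, where $\alpha\delta$ is a rotation of a power of $\gamma$. By Lemma~\ref{lem:stack}, $\gamma$ is contractible.
\end{proof}

Finiteness of the regular language $N_1$ is decidable, so Theorem~\ref{thm:main}(3) follows.

\subsection{Nested Sequents.}
Fix a formula $A$ and let $d:=\max(1,\md(A))$. A \emph{sequent} $S$ is a finite rooted tree with a set $\Gamma(u)$ of subformulae of $A$ at each node $u$, together with one \emph{output} $u:C$, where $u$ is a node and $C$ is a subformula of $A$. It is \emph{initial} if some $\Gamma(u)$ contains $\bot$, or if its output is $u:p$ for an atom $p\in\Gamma(u)$. Let $S_A$ be the sequent with a single node $u$, with $\Gamma(u)=\emptyset$ and output $u:A$.

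The rules are listed below. Each premise is obtained from the conclusion by the stated change. A semicolon separates two premises, and new nodes start with no formulae.

\begin{center}
\begin{tabular}{l|l|l}
Rule&Condition on the conclusion&Premises\\\hline
$\land\mathsf L$&$B\land C\in\Gamma(u)$&add $B,C$ to $\Gamma(u)$\\
$\lor\mathsf L$&$B\lor C\in\Gamma(u)$&add $B$ to $\Gamma(u)$; add $C$ to $\Gamma(u)$\\
${\to}\mathsf L$&$B\to C\in\Gamma(u)$&output $u:B$; add $C$ to $\Gamma(u)$\\
$\dia x\mathsf L$&$\dia xB\in\Gamma(u)$&new $x$-child $v$ of $u$, add $B$ to $\Gamma(v)$\\
$[x]\mathsf L$&$[x]B\in\Gamma(u)$, $u\leadsto_xv$&add $B$ to $\Gamma(v)$\\
$\land\mathsf R$&output $u:B\land C$&output $u:B$; output $u:C$\\
$\lor\mathsf R_i$&output $u:B_1\lor B_2$&output $u:B_i$\\
${\to}\mathsf R$&output $u:B\to C$&add $B$ to $\Gamma(u)$, output $u:C$\\
$\dia x\mathsf R$&output $u:\dia xB$, $u\leadsto_xv$&output $v:B$\\
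$[x]\mathsf R$&output $u:[x]B$&new $x$-child $v$ of $u$, output $v:B$\\
$\mathsf d_x$&$x$ serial, $u$ any node&new $x$-child of $u$
\end{tabular}
\end{center}

In $[x]\mathsf L$ and $\dia x\mathsf R$, the nodes $u,v$ belong to $S$ and may coincide. A \emph{proof} is a finite derivation whose leaves are initial.

\begin{theorem}[Cut-Free Completeness; Lyon~\cite{Lyo25}]\label{thm:complete}
If $A$ is valid, then $S_A$ has a proof.
\end{theorem}

Lyon states this for his calculus $\mathsf{NIK_m}(\axs)$. That calculus uses multisets, discards the principal formula in some left rules, and confines the walks in $[x]\mathsf L$ and $\dia x\mathsf R$ to $S$. A proof in it can be replayed bottom-up with the rules above. The trees and outputs stay the same and each $\Gamma(u)$ contains the original antecedent, so the leaves remain initial.

A \emph{refutation} of $S$ is a homomorphism $\iota$ from its tree to an $\axs$-model such that $\iota(u)$ satisfies $\Gamma(u)$ for all $u$, and $\iota(u)\nvDash C$ for the output $u:C$. Thus $S_A$ is refutable \iffi $A$ is not valid.

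\begin{lemma}\label{lem:sound}
No initial sequent is refutable. If the conclusion of a rule instance is refutable, then so is one of its premises.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, let $\iota$ refute the conclusion. If $\iota(u)\leq w$, then applying (F1) edge by edge, moving away from $u$, gives a homomorphism $\iota'\geq\iota$ with $\iota'(u)=w$. By persistence, all sets $\Gamma(v)$ remain true. For ${\to}\mathsf R$, apply this to a world $w$ that satisfies $B$ but not $C$. For $[x]\mathsf R$, apply it to a world $w$ with an $R_x$-successor that falsifies $B$, and send the new node to that successor.

For ${\to}\mathsf L$, the map $\iota$ refutes the first premise if $\iota(u)\nvDash B$, and the second otherwise. For $[x]\mathsf L$ and $\dia x\mathsf R$, use Lemma~\ref{lem:free}. For $\dia x\mathsf L$ and $\mathsf d_x$, extend $\iota$ by a suitable successor. The rules for $\land$ and $\lor$ need no change to $\iota$.
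\end{proof}

For a node $u$ of $S$, let $\dist(u)$ be the least $k$ for which there are nodes $z_0,\ldots,z_k$ of $S$, from the root to $u$, with each $z_i\leadsto_xz_{i+1}$ for some character $x$ depending on $i$.

\begin{definition}[Bounded Sequent]
A sequent $S$ is \emph{bounded} if:
\begin{itemize}
\item[(B1)] $\dist(u)+\md(B)\leq d$ whenever $B\in\Gamma(u)$ or $u:B$ is the output;
\item[(B2)] every node $u$ with $\dist(u)>d$ is an $x$-child for a serial $x$.
\end{itemize}
Its \emph{core} $S^\circ$ consists of the nodes $u$ with $\dist(u)\leq d$ and their ancestors.
\end{definition}

The sequent $S_A$ is bounded, and every premise of a bounded conclusion is bounded. Indeed, adding a leaf does not increase any distance. A modal rule places a formula of smaller modal depth at a node $v$ with $\dist(v)\leq\dist(u)+1$, and $\mathsf d_x$ adds only a serial edge.

For bounded $S$ and $S'$, write $S\sqsubseteq S'$ if there is a map $f$ from $S^\circ$ to the nodes of $S'$ such that:
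\begin{itemize}
\item $f(u)\leadsto_xf(v)$ for every edge $(u,x,v)$ of $S^\circ$;
\item $\Gamma(u)\subseteq\Gamma'(f(u))$ for all $u\in S^\circ$;
\item if $u:C$ is the output of $S$, then $f(u):C$ is the output of $S'$.
\end{itemize}

\begin{lemma}\label{lem:down}
If $S\sqsubseteq S'$ and $S'$ is refutable, then $S$ is refutable.
\end{lemma}

\begin{proof}
If $\iota$ refutes $S'$, then $\iota\circ f$ is a homomorphism on $S^\circ$ by Lemma~\ref{lem:free}. By (B2) and seriality, it extends to $S$. By (B1), all formulae of $S$ lie in $S^\circ$, so the extension refutes $S$.
\end{proof}

\begin{lemma}\label{lem:wqo}
Suppose every visible cycle is contractible. In every infinite sequence $S_1,S_2,\ldots$ of bounded sequents there are $i<j$ with $S_i\sqsubseteq S_j$.
\end{lemma}

\begin{proof}
For a node $u$ of a bounded sequent $S$, let $\pi_u$ be the route from the root to $u$, with types computed in $S$. We first show that $\pi_u\in E_d$ for $u\in S^\circ$. If $z\leadsto_xz'$, then the route from $z$ to $z'$ is spanned by Lemma~\ref{lem:geodesic}. Also, $\pi_{z'}$ is a prefix of $\pi_z$ followed by a suffix of that route. By induction, $\pi_z$ is a concatenation of at most $\dist(z)$ spanned routes. The claim follows by prefix closure.

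Form $\widehat S$ from $S^\circ$ by subdividing each edge with a \emph{midpoint}. Label each midpoint by the link of its edge, read away from the root. Label each original node $u$ by $\sigma(\pi_u)$, $\Gamma(u)$, and the output formula at $u$, if there is one. Since $\sigma(\pi_u)\in N_d$, Lemma~\ref{lem:finite} shows that there are finitely many labels. Order them linearly so that labels with shorter stacks precede labels with longer stacks, and the labels of midpoints come last.

Theorem~\ref{thm:gap} gives $i<j$ and a map $f:\widehat S_i\to\widehat S_j$. It preserves original nodes, their formula sets, and the output. It remains to check the edges, and by (G1) it suffices to consider an $x$-child $v$ of $u$ in $S_i^\circ$. Let $\alpha$ be the link of this edge and $e$ its midpoint.

By the gap condition, no original node lies strictly between $f(u)$ and its descendant $f(e)$. So $f(e)$ is a child of $f(u)$, and it has label $\alpha$. As $f(v)$ is a descendant of $f(e)$, the route from $f(u)$ to $f(v)$ in $S_j$ has the form $\alpha\rho$. Put $\pi:=\pi_{f(u)}$. Since $f$ preserves labels, $\sigma(\pi)=\sigma(\pi_u)$, and therefore
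\[
\sigma(\pi\alpha)=\sigma(\pi_u\alpha)=\sigma(\pi_v)=\sigma(\pi\alpha\rho).
\]
The gap condition for $e$ and $v$ gives $|\sigma(\pi\alpha\rho')|\geq|\sigma(\pi_v)|$ for all prefixes $\rho'$ of $\rho$. By Lemma~\ref{lem:stack}, $\alpha\rho$ yields $x$. Hence $f(u)\leadsto_xf(v)$ by Lemma~\ref{lem:geodesic}.
\end{proof}

\subsection{The Decision Procedure.}
We regard a sequent as a finite rooted tree over a finite alphabet of node labels, recording at each node its formulae and the character of the edge from its parent. Monadic second-order logic (MSO) is decidable over such trees, uniformly in the alphabet~\cite{TW68}.

Call a set $I$ of sequents an \emph{invariant} if it contains $S_A$, contains no initial sequent, and contains a premise of every rule instance whose conclusion it contains. If an invariant exists, then $S_A$ has no proof, since we could otherwise follow a branch of the proof within $I$ to an initial sequent. By Theorem~\ref{thm:complete}, $A$ is then not valid.

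\begin{lemma}\label{lem:mso}
The relations $\leadsto_x$ on the nodes of a sequent are MSO-definable. Given $A$ and an MSO sentence $\varphi$, one can decide whether $\varphi$ defines an invariant.
\end{lemma}

\begin{proof}
Consider pairs $(w,z)$ with $w$ a node of $S$ and $z\in H$. Allow a move from $(w,z)$ to $(w',zh(y))$ for each edge $(w,y,w')$, and to $(w,zz')$ for each $z'\in\lambda_*$. Moves of the second kind account for excursions into the attached copies of $Z$. Thus $u\leadsto_xv$ \iffi some $(v,z)$ with $z\in h(L_x)$ is reachable from $(u,1)$. This is expressible in MSO, with one set variable for each element of $H$.

It follows that the condition of each rule is definable. A premise arises from the conclusion by changing labels at the nodes $u,v$ and the output node, and by adding at most one leaf. Hence the statement that the premise satisfies $\varphi$ translates effectively into an MSO formula about the conclusion, with parameters $u,v$. Changes of labels are handled by substitution, and the new leaf by distinguishing, at each quantifier, whether the variable equals or contains it. There are finitely many choices of rule and principal formula. So being an invariant amounts to the truth of a computable MSO sentence on all finite labeled trees.
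\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Suppose $A$ is not valid, and let $I$ be the set of refutable bounded sequents. By Lemma~\ref{lem:sound} and the preservation of boundedness, $I$ is an invariant. We claim that it is MSO-definable.

Choose non-refutable bounded sequents $S_1,S_2,\ldots$ for as long as possible, subject to $S_i\not\sqsubseteq S_j$ for $i<j$. By Lemma~\ref{lem:wqo}, this stops after some $n\geq0$ steps. Every non-refutable bounded $S$ then satisfies $S_i\sqsubseteq S$ for some $i\leq n$. By Lemma~\ref{lem:down}, no refutable bounded $S$ does. Hence
\[
I=\{S\mid S\text{ is bounded and }S_i\not\sqsubseteq S\text{ for all }1\leq i\leq n\}.
\]
Boundedness is first-order definable from the labels, the child relation, and the relations $\leadsto_x$. So is $S_i\sqsubseteq S$ for each fixed $S_i$. The claim follows from Lemma~\ref{lem:mso}.

To decide a formula $A$, run two searches in parallel. One enumerates the theorems of $\ikma$ and looks for $A$. The other enumerates MSO sentences and uses Lemma~\ref{lem:mso} to look for one that defines an invariant. The first succeeds \iffi $A$ is valid, and the second succeeds \iffi $A$ is not valid.
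\end{proof}

\section{Applications}\label{sec:apps}

Two facts follow directly from the definition of values. A route whose string lies in $L_x$ yields $x$. If a route yields $x$, then its string is a subsequence of a string in $L_x$.

\begin{corollary}\label{cor:cube}
Let $\axs\subseteq\{\mathrm T,\mathrm B,4,5,\mathrm D\}$. The extension of $\ikt$ by $\axs$ is $\Sigma^0_1$-complete if $\axs$ is $\{5\}$ or $\{5,\mathrm D\}$, and is decidable otherwise.
\end{corollary}

\begin{proof}
The two exceptional sets are covered by Example~\ref{ex:five} and Theorem~\ref{thm:track}. The others fall into three cases, in each of which Theorem~\ref{thm:main}(2) applies.

(1) $\axs$ contains neither 4 nor 5. Then $L_a$ and $L_{\conv a}$ are finite, so no cycle is visible.

(2) $\axs$ contains 4 but neither B nor 5. Then $L_a$ is $aa^*$ or $a^*$. The string of a visible cycle $\alpha\delta$ is therefore a power of $a$ or of $\conv a$, and so $\alpha\delta\alpha$ yields $\ch(\alpha)$.

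(3) $\axs$ includes $\{4,\mathrm B\}$, $\{5,\mathrm B\}$, $\{5,\mathrm T\}$, or $\{4,5\}$. Recall that 5 alone derives all of $\conv a\Sigma^*a$ from $a$. It follows that $L_a=\Sigma^*$ if $\mathrm T\in\axs$, that $L_a=\Sigma\Sigma^*$ if $\mathrm B\in\axs$ and $\mathrm T\notin\axs$, and that $L_a=\Sigma^*a$ otherwise. In each case $\axs$ is regular, $\Sigma^*a\subseteq L_a$, and $\conv a\Sigma^*\subseteq L_{\conv a}$. So every route $\alpha\delta\alpha$ yields $\ch(\alpha)$.
\end{proof}

\begin{corollary}\label{cor:oneway}
Let $\axs$ be regular, and suppose its path axioms mention only forward characters. Then $\ikma$ is undecidable \iffi there is a non-empty string $s$ such that:
\begin{enumerate}
\item every power of $s$ is a factor of a string in $\bigcup_xL_x$;
\item $yry\notin L_y$ for every rotation $yr$ of a positive power of $s$, where $y\in\Sigma$.
\end{enumerate}
\end{corollary}

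\begin{proof}
No string in any $L_x$ contains both a character and its converse. A walk with such a label never reverses its last step, so it is a geodesic. By Lemmas~\ref{lem:geodesic} and~\ref{lem:realize}, a non-empty route therefore yields $x$ \iffi its string lies in $L_x$. Hence the string of a visible rigid cycle satisfies (1) and (2).

Conversely, take one finite rooted tree of each type and identify their roots. The resulting type $\lambda$ includes all types. Each set $h(x)\lambda h(\conv x)$ is included in some type, so $(\lambda,x,\lambda)$ is a link for every $x$. These links turn a string satisfying (1) and (2) into a visible rigid cycle. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
For $n\geq2$, the axiom $a\pto a^n$ gives $L_a=a(a^{n-1})^*$. A string satisfying (1) is $a^k$ or $\conv a^{\,k}$, and it violates (2) because $a^{k(n-1)+1}\in L_a$. So the logic is decidable, with or without seriality axioms. In contrast, the single axiom $b\pto ab$ gives $L_b=a^*b$ and $L_a=\{a\}$. Here $s=a$ satisfies both conditions, so the logic is undecidable.
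\end{example}

\section{Concluding Remarks}\label{sec:end}

We have shown that a regular IGL is undecidable exactly when it has a visible rigid cycle, and that this property can be tested effectively. By Lemma~\ref{lem:cycle-track} and Theorem~\ref{thm:track}, it is also equivalent to having a track. Thus the encoding of Section~\ref{sec:undec} accounts for all undecidability among regular IGLs.

Several questions remain. The undecidable logics lack the finite model property, since they are recursively enumerable and their finite models can be enumerated. We do not know whether all the decidable ones have it. Our procedure also gives no explicit complexity bound. Finally, Theorem~\ref{thm:track} applies to arbitrary grammars, but our decidability argument needs a finite monoid, and the classification of non-regular IGLs is open.

\end{document}
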